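\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\blp}{\textsf{BasicLP}\xspace}
\newcommand{\lp}{\mathbf{lp}}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\val}{\mathbf{val}}
\newcommand{\olopt}{\overline{\mathbf{opt}}}
\newcommand{\ollp}{\overline{\mathbf{lp}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathop{\mathrm{E}}\nolimits}

\title{A Short Proof That the Basic LP Determines the Constant-Time
Approximability of Every Bounded-Degree CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
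\maketitle

\begin{abstract}
Yoshida (STOC 2011) proved that, for every constraint satisfaction problem
(CSP), constant-time algorithms in the bounded-degree model can match the
integrality gap of the basic LP relaxation, and that doing better costs
$\Omega(\sqrt n)$ queries.

We give a short, self-contained proof of both statements.
(i)~Variables and constraints make greedy choices for a constant number of
rounds. One potential inequality shows that counting these choices, after a
simple correction, yields a nearly optimal and exactly feasible LP solution.
(ii)~Its entries have a constant common denominator, so it can be rounded by
folding, with no error analysis for the LP.
(iii)~The lower bound compares a uniformly random lift of a gap instance with
a planted one, using only symmetry and the birthday bound.
Along the way, the query bound of the algorithm drops from doubly to singly
exponential in the parameters.
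\end{abstract}

\section{Introduction}

An instance of a \emph{constraint satisfaction problem} (CSP) $\Lambda$ is a
collection of weighted constraints on variables with values in
$[q]=\{1,\dots,q\}$, and the goal is to satisfy as much weight as possible.
Raghavendra~\cite{Rag08} showed that, assuming the Unique Games Conjecture, one
semidefinite program gives the best polynomial-time approximation for every
CSP. Yoshida~\cite{Yos11} found an unconditional counterpart for constant-time
algorithms, in which a linear program called \blp plays this role.

His setting is the \emph{bounded-degree model} of Goldreich and
Ron~\cite{GR02}. Constraints have arity at most $s$ and weight at most $w$,
each of the $n$ variables lies in at most $t$ constraints, and an algorithm
learns the input by asking for the $i$-th constraint of a variable. For an
instance $\calI$, let $W_\calI$ be its total weight, $\val(\calI,\beta)$ the
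weight satisfied by an assignment $\beta$, $\opt(\calI)$ the maximum of this
weight, and $\lp(\calI)$ the optimum of \blp. A bar denotes division by
$W_\calI$. The \emph{integrality gap curve} and the \emph{integrality gap} are
\[
  S_\Lambda(c)=\inf_{\calI:\ \ollp(\calI)\ge c}\olopt(\calI),
  \qquad
  \alpha_\Lambda=\inf_{\calI:\ \lp(\calI)>0}\frac{\opt(\calI)}{\lp(\calI)},
\]
where $\calI$ ranges over all instances of $\Lambda$.

In this paper we give a simpler proof of Yoshida's main result, which consists
of the next two theorems. The first says that the curve can be attained.

\begin{theorem}\label{thr:upper}
For every CSP $\Lambda$, degree bound $t$ and $\epsilon>0$, there is a
constant-time algorithm with the following guarantee. On an $n$-variable
instance $\calI$ of degree at most $t$ with $\ollp(\calI)=c$, it outputs a
number $z$ and fixes an assignment $\beta$ such that, with probability at least
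$2/3$,
\[
  S_\Lambda(c-\epsilon)W_\calI-\epsilon n\ \le\ z\ \le\ \val(\calI,\beta)\
  \le\ \opt(\calI).
\]
Afterwards it computes $\beta_v$ in constant time for any given variable $v$.
Each of these computations makes $\exp(\poly(qstw/\epsilon))$ queries.
\end{theorem}

The query bound stated in~\cite{Yos11} is $\exp(\exp(\poly(qstw/\epsilon)))$.
The second theorem says that the curve cannot be beaten. It includes the case
$c=1$ of satisfiable instances.

\begin{theorem}\label{thr:lower}
For every CSP $\Lambda$, $c\in[0,1]$ and $\epsilon>0$, there are a degree bound
$t$ and a $\delta>0$ such that, on $n$-variable instances of degree at most
$t$, it takes $\Omega(\sqrt n)$ queries to distinguish
\[
  \opt(\calI)\ge cW_\calI
  \qquad\text{from}\qquad
  \opt(\calI)<(S_\Lambda(c)+\epsilon)W_\calI-\delta n
\]
with probability at least $2/3$, even if $W_\calI$ is known. In particular, it
takes $\Omega(\sqrt n)$ queries to output, with probability at least $2/3$, a
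number $z\le\opt(\calI)$ that is at least
$(S_\Lambda(c)+\epsilon)W_\calI-\delta n$ whenever $\olopt(\calI)\ge c$.
\end{theorem}

These statements make two conventions of~\cite{Yos11} explicit. First,
$S_\Lambda$ is taken over instances of all degrees, and $t$ in
Theorem~\ref{thr:lower} depends on $c$ and $\epsilon$. Yoshida lists $t$ among
the parameters of $\Lambda$, but he applies $S_\Lambda$ to a folded instance of
unbounded degree, and the degree of his hard instances grows with $1/\epsilon$.
(For a prescribed $t$ there may be no lower bound: \textsf{Max Cut} on paths
and cycles can be estimated within $\epsilon n$ in constant time.) Second, he
phrases the lower bound for inputs with $\olopt(\calI)=c$. We have written out
the gap problem that he explains it to mean and that his proof addresses.

An \emph{$(\alpha,b)$-approximation algorithm} outputs a number between
$\alpha\cdot\opt(\calI)-b$ and $\opt(\calI)$ with probability at least $2/3$.
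As in~\cite{Yos11}, the two theorems identify the best ratio.

\begin{corollary}\label{cor:ratio}
For every $\Lambda$ and $\epsilon>0$, there is a constant-time
$(\alpha_\Lambda,\epsilon n)$-approximation algorithm for every degree bound.
For some degree bound and some $\delta>0$, every
$(\alpha_\Lambda+\epsilon,\delta n)$-approximation algorithm makes
$\Omega(\sqrt n)$ queries.
\end{corollary}

\paragraph{Related Work:}
The closest work is Yoshida's own proof; our comments refer to its arXiv
version. It transforms \blp in several steps into a packing LP and runs the
distributed solver of Kuhn, Moscibroda and Wattenhofer~\cite{KMW06}. The result
is only approximately feasible, and a Fourier-analytic robustness lemma
controls this error and the further error from discretization. The lower bound
uses a concentration theorem for switchings and processes that generate the
instance online. It is carried out for algorithms that pick unseen variables at
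random, with the general case deferred.

The theorem has recently become important in streaming. The algorithms
of~\cite{FMW25,STV25,ABF26} use Yoshida's local LP solver as a black box, and
\cite{FMW25,FMW26,STV26} turn the same integrality gaps into space lower bounds
by Fourier-analytic arguments. For CSPs of unbounded width, Fei~\cite{Fei25}
proves a linear query lower bound for testing satisfiability,
extending~\cite{BOT02}. We know of no earlier simplification of the proof
in~\cite{Yos11}.

Our ingredients have precedents. The greedy process of Section~\ref{sec:lp} is
a dual subgradient method with averaged primal iterates~\cite{NO09}, and the
potential argument is the drift-plus-penalty argument of Neely~\cite{Nee14}.
Such methods have long been applied to this LP in graphical
models~\cite{KPT07}, where restoring feasibility has also been
studied~\cite{SS12}. Simulating a few rounds by queries is the idea of Parnas
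and Ron~\cite{PR07}. Rounding by folding is due to Raghavendra and
Steurer~\cite{RS09} and is also used in~\cite{Yos11}. Our hard distributions
are essentially Yoshida's, described through the known correspondence between
rational LP solutions and assignments to lifts (see~\cite{Von13}). The
collision bound goes back to~\cite{GR02}, and we compare transcripts in the
manner of Patarin~\cite{Pat08}. Our contribution is to combine these ideas so
that the machinery listed above is not needed.

\paragraph{Proof Overview:}
Think of an LP solution with denominator $R$ as a list of $R$ values for each
variable and a table of $R$ local assignments for each constraint. Feasibility
means that column $v$ of each table is a rearrangement of the list of $v$. We
build the lists and tables one row at a time, greedily, charging for the
current mismatch between columns and lists. A maximum is at least an average,
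so each row scores at least as well as an optimal LP solution. As a result, the
value of the tables exceeds a near-optimal baseline by a term \emph{quadratic}
in the final mismatch. Overwriting the mismatched entries has a cost that is
only \emph{linear} in it, so the corrected solution is nearly optimal.

There are only constantly many possible lists. We merge variables whose lists
agree up to order and which receive the same random color. The merged instance
has constantly many variables and inherits the LP solution, so one of its
assignments reaches the gap curve. We find a good one by sampling.

For the lower bound, we replace each variable and constraint of a gap instance
by $N$ copies, joined by perfect matchings. Uniform matchings nearly preserve
$\olopt$, while matchings that respect an optimal LP solution raise it to at
least $\ollp$. In both cases the answer to a query is a uniformly random new
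copy unless it is a copy already seen, and $o(\sqrt N)$ queries are unlikely to
produce such a repeat.

\paragraph{Organization:}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:lp} solves \blp locally,
and Section~\ref{sec:round} rounds the solution to prove
Theorem~\ref{thr:upper}. Section~\ref{sec:lower} proves
Theorem~\ref{thr:lower}, using two lemmas proved in Appendix~\ref{apx:lower}.
Appendix~\ref{apx:ratio} derives Corollary~\ref{cor:ratio}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}

\begin{definition}
A CSP $\Lambda$ consists of an alphabet $[q]$ with $q\ge2$, an arity bound $s$,
a weight bound $w$, and a set of predicates $[q]^k\to\{0,1\}$ with
$1\le k\le s$, at least one of them satisfiable. An instance $\calI$ has a set
$V$ of variables and a nonempty finite multiset $\calP$ of constraints. Each
$P\in\calP$ applies a predicate to a sequence of distinct variables, forming a
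set $V(P)$, and has a weight $w_P\in[1,w]$. For $\beta\in[q]^V$, put
$\val(\calI,\beta)=\sum_P w_PP(\beta)$.
\end{definition}

To allow repeated variables in a constraint, add to $\Lambda$ the predicates
obtained by identifying arguments. This changes neither $\opt$ nor the LP
below.

\begin{definition}[Bounded-degree Model]
The algorithm knows $\Lambda$, $V$ and a bound $t$ on the number of constraints
containing any one variable. A query $(v,i)\in V\times[t]$ returns the
predicate, variables and weight of the $i$-th constraint containing $v$, or
$\bot$ if there is none. Operations on weights and on $O(\log n)$-bit integers,
including random choices, take unit time.
\end{definition}

An \emph{incidence} is a pair $(P,v)$ with $v\in V(P)$; we then call $P$ and
$v$ \emph{neighbors}. Let $E$ be the set of incidences, and write $W=W_\calI$.
Since weights lie in $[1,w]$,
\begin{equation}\label{eq:sizes}
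  |E|\le sW \qquad\text{and}\qquad W\le twn .
\end{equation}

A solution $(x,\mu)$ to \blp consists of a distribution $x_v$ on $[q]$ for each
variable and a distribution $\mu_P$ on $[q]^{V(P)}$ for each constraint. The
program is
\[
  \begin{array}{ll}
  \max & \sum_{P\in\calP} w_P\,\E_{\beta\sim\mu_P}[P(\beta)]\\[4pt]
  \text{s.t.} & \Pr_{\beta\sim\mu_P}[\beta_v=a]=x_v(a)
     \qquad \forall (P,v)\in E,\ a\in[q].
  \end{array}
\]

\subsection{Basic Tools}

We need one concentration inequality.

\begin{lemma}[McDiarmid~\cite{McD89}]\label{lmm:mcd}
Let $F$ be a function of $m$ independent random variables, and suppose that
changing any one of them changes $F$ by at most $b$. For every $\lambda>0$,
each of the events $F\ge\E[F]+\lambda$ and $F\le\E[F]-\lambda$ has probability
at most $\exp(-2\lambda^2/(mb^2))$.
\end{lemma}

We also use a random coloring $h\colon V\to[M]$ with $\Pr[h(u)=h(v)]\le1/M$ for
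all $u\ne v$. Independent uniform colors have this property. So does a
universal hash function~\cite{CW79}, which is stored in $O(1)$ words and
evaluated in constant time.

\section{A Local Algorithm for \blp}\label{sec:lp}

This section proves the following theorem.

\begin{theorem}\label{thr:lp}
Let $0<\gamma\le1$, $K=\lceil 2qsw^2/\gamma\rceil$ and $R=K^2$. Every instance
$\calI$ has a feasible solution $(x,\mu)$ to \blp, of value at least
$\lp(\calI)-\gamma W$, whose entries are multiples of $1/R$. If $\calI$ has
degree at most $t$, any $x_v$ or $\mu_P$ can be computed deterministically in
constant time with $(s+t)^{O(R)}$ queries.
\end{theorem}

We run a process for $R$ rounds. In each round, every variable chooses a value
and every constraint chooses an assignment to its own variables. For
$(P,v)\in E$ and $a\in[q]$, the \emph{mismatch} so far is
\[
  y_{P,v}(a)=\#\{\text{rounds in which $P$ gave $v$ the value $a$}\}
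            -\#\{\text{rounds in which $v$ chose $a$}\}.
\]
The choices of a round are made simultaneously, with ties broken
lexicographically:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item a variable $v$ chooses $a\in[q]$ to maximize
  $\sum_{P\ni v}y_{P,v}(a)$;
\item a constraint $P$ chooses $\beta\in[q]^{V(P)}$ to maximize
  $Kw_PP(\beta)-\sum_{v\in V(P)}y_{P,v}(\beta_v)$.
\end{itemize}
Let $y^r\in\mathbb Z^{E\times[q]}$ be the mismatch after round $r$, so that
$y^0=0$. Let $G_r$ be the total weight of the constraints that choose a
satisfying assignment in round $r$.

\begin{lemma}\label{lmm:potential}
$\displaystyle \sum_{r=1}^R G_r\ \ge\
R\cdot\lp(\calI)-K|E|+\frac{\|y^R\|_2^2}{2K}$.
\end{lemma}

\begin{proof}
Put $d=y^r-y^{r-1}$. The maxima attained in round $r$ add up to
$KG_r-\langle y^{r-1},d\rangle$. Suppose instead that the choices were drawn
from the distributions of an optimal LP solution. By feasibility the mismatch
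terms would cancel in expectation, and the expected sum would be
$K\cdot\lp(\calI)$. A maximum is at least an average, so
\[
  KG_r-\langle y^{r-1},d\rangle\ \ge\ K\cdot\lp(\calI).
\]
Each incidence contributes a difference of two standard basis vectors to $d$,
so $\|d\|_2^2\le2|E|$. Hence
\[
  \|y^r\|_2^2-\|y^{r-1}\|_2^2
  =2\langle y^{r-1},d\rangle+\|d\|_2^2
  \le 2K\bigl(G_r-\lp(\calI)\bigr)+2|E|.
\]
Sum over $r$, divide by $2K$, and use $R=K^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:lp}]
Let $x_v$ be the empirical distribution of the $R$ choices of $v$. Write the
$R$ choices of $P$ as the rows of a table with columns indexed by $V(P)$.
Column $v$ contains the value $a$ exactly $Rx_v(a)+y^R_{P,v}(a)$ times. While
some value is in surplus in this column, overwrite its first occurrence with a
value in deficit, taking the smallest such values. After
$\frac12\|y^R_{P,v}\|_1$ steps, the column has empirical distribution $x_v$. Do
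this for every column, and let $\mu_P$ be the empirical distribution of the
resulting rows. Then $(x,\mu)$ is feasible and has denominator $R$.

Each overwrite affects one row of one table, so it loses weight at most $w$.
By Lemma~\ref{lmm:potential}, $R$ times the value of $(x,\mu)$ is at least
\[
  R\cdot\lp(\calI)-K|E|+\frac{\|y^R\|_2^2}{2K}-\frac w2\|y^R\|_1
  \ \ge\ R\cdot\lp(\calI)-K|E|-q|E|\cdot\frac{Kw^2}{8}.
\]
Here we applied $\xi^2/(2K)-w|\xi|/2\ge-Kw^2/8$ to each of the $q|E|$
coordinates $\xi$ of $y^R$. After dividing by $R=K^2$ and
using~\eqref{eq:sizes}, the loss is at most $(1+qw^2/8)\,sW/K\le\gamma W$.

Finally, the first $r$ choices of a variable or constraint can be computed from
the first $r-1$ choices of its neighbors. Thus $x_v$ and $\mu_P$ are computed
by a recursion of depth at most $R+1$ and branching at most $\max(s,t)$, with
at most $t$ queries per call.
\end{proof}

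\section{Rounding up to the Integrality Gap}\label{sec:round}

We now prove Theorem~\ref{thr:upper}, assuming without loss of generality that
$\epsilon\le1$. Put $\gamma=\epsilon/(3tw)$, so that $\gamma W\le\epsilon n/3$
by~\eqref{eq:sizes}. Take $(x,\mu)$ and $R$ from Theorem~\ref{thr:lp}, and take
a random coloring $h\colon V\to[M]$ with $M=\lceil3s^2/\gamma\rceil$. The
\emph{type} of a variable $v$ is
\[
  \phi(v)=(x_v,h(v)).
\]
Types belong to a fixed set $U$ of size at most $(R+1)^qM$. Every \emph{rule}
$g\colon U\to[q]$ gives an assignment $g\circ\phi$ to $\calI$.

The colors keep the variables of a constraint apart. Folding by $x_v$ alone, as
in~\cite{Yos11}, need not do so: for \textsf{Max Cut}, an optimal LP solution
can have $x_v=(\frac12,\frac12)$ for every $v$.

\begin{lemma}\label{lmm:fold}
Let $c=\ollp(\calI)$. With probability at least $5/6$ over $h$, some rule $g$
satisfies $\val(\calI,g\circ\phi)\ge S_\Lambda(c-\epsilon)W-\epsilon n/3$.
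\end{lemma}

\begin{proof}
A given constraint contains two variables of the same color with probability at
most $\binom s2/M\le\gamma/6$. By Markov's inequality, such constraints have
total weight at most $\gamma W$ with probability at least $5/6$. Assume that
they do. Delete them, and in the remaining constraints replace each variable by
its type. This gives an instance $\calI'$ of $\Lambda$ on the variable set $U$,
with $(1-\gamma)W\le W_{\calI'}\le W$.

Give each type the distribution in its first coordinate, and let each remaining
constraint keep $\mu_P$. This solution is feasible for $\calI'$ and has value
at least $(c-2\gamma)W$. Hence $\ollp(\calI')\ge c-\epsilon$. An optimal
assignment $g$ to $\calI'$ therefore satisfies
\[
  \val(\calI,g\circ\phi)\ \ge\ \opt(\calI')\ \ge\
  S_\Lambda(c-\epsilon)W_{\calI'}\ \ge\ S_\Lambda(c-\epsilon)W-\gamma W.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:upper}]
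For a rule $g$ and a variable $v$, let
\[
  f_g(v)=\sum_{P\ni v}\frac{w_P\,P(g\circ\phi)}{|V(P)|}\in[0,tw],
  \qquad\text{so that}\qquad \sum_{v\in V} f_g(v)=\val(\calI,g\circ\phi).
\]
Sample $m=\lceil\gamma^{-2}\ln(12q^{|U|})\rceil$ independent uniform variables
$v_1,\dots,v_m$, and compute $Z_g=\frac nm\sum_if_g(v_i)$ for every rule $g$.
By Lemma~\ref{lmm:mcd}, $Z_g$ is within $\epsilon n/3$ of
$\val(\calI,g\circ\phi)$ except with probability $2e^{-2\gamma^2m}$. With
probability at least $5/6$, this holds for all $q^{|U|}$ rules at once.

Let $g^*$ maximize $Z_g$. Output $z=Z_{g^*}-\epsilon n/3$ and fix
$\beta=g^*\circ\phi$. With probability at least $2/3$, all estimates are
accurate and the conclusion of Lemma~\ref{lmm:fold} holds. Then
\[
  \val(\calI,\beta)\ \ge\ z\ \ge\
  \max_g\val(\calI,g\circ\phi)-\frac{2\epsilon n}{3}\ \ge\
  S_\Lambda(c-\epsilon)W-\epsilon n .
\]
The estimates need only the constraints containing the sampled variables and
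the types of the at most $stm$ variables in them. Computing
$\beta_v=g^*(\phi(v))$ needs one type. By Theorem~\ref{thr:lp}, both tasks take
time independent of $n$ and $\exp(\poly(qstw/\epsilon))$ queries.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thr:lower}. Fix an instance $\calI$ with
variable set $V$ and total weight $W$. The feasible region of \blp is a
rational polytope, so there is an optimal solution $(x^*,\mu^*)$ whose entries
have a common denominator $L$. Let $N$ be a multiple of $L$.

An \emph{$N$-lift} $\calJ$ of $\calI$ is formed as follows. Replace each
variable $v$ by the \emph{fiber} $\{v\}\times[N]$ and each constraint $P$ by
the fiber $\{P\}\times[N]$; we call their elements \emph{nodes}. For each
incidence $(P,v)$, choose a perfect matching between the two fibers. The node
$(P,j)$ is a constraint with the predicate and weight of $P$, applied to its
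partners in these matchings. The $i$-th constraint of $(v,j)$ is its partner in
the fiber of the $i$-th constraint of $v$. Thus $\calJ$ is an instance of
$\Lambda$ with the same maximum degree as $\calI$, and $W_\calJ=NW$.

\paragraph{Construction of $\calD_N^{\opt}$:}
Choose all the matchings uniformly and independently.

\paragraph{Construction of $\calD_N^{\lp}$:}
Label the nodes of each fiber, uniformly and independently across fibers,
subject to the following counts. Exactly $Nx_v^*(a)$ copies of $v$ get the
label $a\in[q]$, and exactly $N\mu_P^*(\beta)$ copies of $P$ get the label
$\beta\in[q]^{V(P)}$. For an incidence $(P,v)$, divide both fibers into
\emph{classes} according to the value that the label gives to $v$. By
feasibility, the class of $a$ has $Nx^*_v(a)$ nodes on each side. Match
corresponding classes uniformly and independently. The labels are not shown to
the algorithm.

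\medskip
We use three lemmas. The last two are proved in Appendix~\ref{apx:lower}.

\begin{lemma}\label{lmm:yes}
Every $\calJ$ drawn from $\calD_N^{\lp}$ satisfies
$\olopt(\calJ)\ge\ollp(\calI)$.
\end{lemma}

\begin{proof}
Assign to each variable its label. Every constraint then receives its own label
as input, so the satisfied weight is $N\cdot\lp(\calI)$.
\end{proof}

\begin{lemma}\label{lmm:no}
Let $\gamma>0$ and suppose that $W\ge9sw^2\gamma^{-2}|V|\ln q$. Then $\calJ$
drawn from $\calD_N^{\opt}$ satisfies $\olopt(\calJ)\le\olopt(\calI)+\gamma$
except with probability $q^{-|V|N}$.
\end{lemma}

\begin{lemma}\label{lmm:distinguish}
If an algorithm makes at most $\tau$ queries, its acceptance probabilities
under $\calD_N^{\opt}$ and $\calD_N^{\lp}$ differ by at most $4Ls^2\tau^2/N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thr:lower}]
Put $\gamma=\epsilon/4$ and $\delta=\epsilon$. Choose $\calI$ with
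$\ollp(\calI)\ge c$ and $\olopt(\calI)\le S_\Lambda(c)+\gamma$. Repeating every
constraint the same number of times preserves both properties, so we may assume
that $W\ge5|V|$ and that Lemma~\ref{lmm:no} applies. Let $t$ be the maximum
degree of $\calI$.

For large $n$, let $N$ be the largest multiple of $L$ with $N|V|\le n$, and pad
each lift to $n$ variables with isolated ones. Then
$n\le2N|V|<W_\calJ/2$. By Lemma~\ref{lmm:yes}, instances from $\calD_N^{\lp}$
have $\opt(\calJ)\ge cW_\calJ$. By Lemma~\ref{lmm:no}, instances from
$\calD_N^{\opt}$ have, with probability $1-o(1)$,
\[
  \opt(\calJ)\le(S_\Lambda(c)+\epsilon/2)W_\calJ
  <(S_\Lambda(c)+\epsilon)W_\calJ-\delta n .
\]
All these instances have the same total weight. An algorithm for the gap
problem thus has acceptance probabilities that differ by at least $1/3-o(1)$,
and Lemma~\ref{lmm:distinguish} gives $\tau=\Omega(\sqrt N)=\Omega(\sqrt n)$.
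A number $z$ as in the last sentence of the theorem solves the gap problem:
accept if $z\ge(S_\Lambda(c)+\epsilon)W_\calJ-\delta n$.
\end{proof}

\begin{thebibliography}{FMW26}
\small
\setlength{\itemsep}{0pt}

\bibitem[ABF26]{ABF26}
A.~Azarmehr, S.~Behnezhad and S.~Ferrante.
Single-pass streaming CSPs via two-tier sampling. arXiv:2604.01575, 2026.

\bibitem[BOT02]{BOT02}
A.~Bogdanov, K.~Obata and L.~Trevisan.
A lower bound for testing 3-colorability in bounded-degree graphs.
In \emph{FOCS}, 2002.

\bibitem[CW79]{CW79}
J.~L.~Carter and M.~N.~Wegman.
Universal classes of hash functions. \emph{J.\ Comput.\ Syst.\ Sci.}, 18, 1979.

\bibitem[Fei25]{Fei25}
Y.~Fei.
Unbounded-width CSPs are untestable in a sublinear number of queries.
arXiv:2510.27012, 2025.

\bibitem[FMW25]{FMW25}
Y.~Fei, D.~Minzer and S.~Wang.
A dichotomy theorem for multi-pass streaming CSPs. arXiv:2509.11399, 2025.

\bibitem[FMW26]{FMW26}
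Y.~Fei, D.~Minzer and S.~Wang.
Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400, 2026.

\bibitem[GR02]{GR02}
O.~Goldreich and D.~Ron.
Property testing in bounded degree graphs. \emph{Algorithmica}, 32, 2002.

\bibitem[KMW06]{KMW06}
F.~Kuhn, T.~Moscibroda and R.~Wattenhofer.
The price of being near-sighted. In \emph{SODA}, 2006.

\bibitem[KPT07]{KPT07}
N.~Komodakis, N.~Paragios and G.~Tziritas.
MRF optimization via dual decomposition: message-passing revisited.
In \emph{ICCV}, 2007.

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.

\bibitem[Nee14]{Nee14}
M.~J.~Neely.
A simple convergence time analysis of drift-plus-penalty for stochastic
optimization and convex programs. arXiv:1412.0791, 2014.

\bibitem[NO09]{NO09}
A.~Nedi\'c and A.~Ozdaglar.
Approximate primal solutions and rate analysis for dual subgradient methods.
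\emph{SIAM J.\ Optim.}, 19, 2009.

\bibitem[Pat08]{Pat08}
J.~Patarin.
The ``coefficients H'' technique. In \emph{Selected Areas in Cryptography},
2008.

\bibitem[PR07]{PR07}
M.~Parnas and D.~Ron.
Approximating the minimum vertex cover in sublinear time and a connection to
distributed algorithms. \emph{Theoret.\ Comput.\ Sci.}, 381, 2007.

\bibitem[Rag08]{Rag08}
P.~Raghavendra.
Optimal algorithms and inapproximability results for every CSP?
In \emph{STOC}, 2008.

\bibitem[RS09]{RS09}
P.~Raghavendra and D.~Steurer.
How to round any CSP. In \emph{FOCS}, 2009.

\bibitem[SS12]{SS12}
B.~Savchynskyy and S.~Schmidt.
Getting feasible variable estimates from infeasible ones: MRF local polytope
study. arXiv:1210.4081, 2012.

\bibitem[STV25]{STV25}
N.~G.~Singer, M.~Tulsiani and S.~Velusamy.
Sketching approximations and LP approximations for finite CSPs are related.
arXiv:2509.17926, 2025.

\bibitem[STV26]{STV26}
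N.~G.~Singer, M.~Tulsiani and S.~Velusamy.
Optimal single-pass streaming lower bounds for approximating CSPs.
arXiv:2604.08731, 2026.

\bibitem[Von13]{Von13}
P.~O.~Vontobel.
Counting in graph covers: a combinatorial characterization of the Bethe entropy
function. \emph{IEEE Trans.\ Inform.\ Theory}, 59, 2013. arXiv:1012.0065.

\bibitem[Yos11]{Yos11}
Y.~Yoshida.
Optimal constant-time approximation algorithms and (unconditional)
inapproximability results for every bounded-degree CSP.
In \emph{STOC}, 2011. arXiv:1006.3368.

\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:lower}}\label{apx:lower}

\subsection{Proof of Lemma~\ref{lmm:no}}

\begin{proof}
Fix an assignment $\sigma\colon V\times[N]\to[q]$. Define a random assignment
to $\calI$ by $\beta_v=\sigma(v,j_v)$, with the $j_v\in[N]$ uniform and
independent. The partners of a node $(P,j)$ are also uniform and independent in
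their fibers. Therefore
\[
  \E[\val(\calJ,\sigma)]=N\cdot\E[\val(\calI,\beta)]\le N\cdot\opt(\calI).
\]
Generate each matching by the Fisher--Yates shuffle, that is, as the product of
transpositions $(1\ r_1)(2\ r_2)\cdots(N\ r_N)$ with the $r_i\in[i]$ uniform
and independent. Changing one $r_i$ changes this permutation at no more than
three points, and so changes $\val(\calJ,\sigma)$ by at most $3w$. There are
$|E|N\le sWN$ such random choices in all. By Lemma~\ref{lmm:mcd},
\[
  \Pr\bigl[\val(\calJ,\sigma)\ge N\cdot\opt(\calI)+\gamma NW\bigr]
  \le\exp\Bigl(-\frac{2\gamma^2NW}{9sw^2}\Bigr)\le q^{-2|V|N}.
\]
A union bound over the $q^{|V|N}$ assignments finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lmm:distinguish}}

\begin{proof}
A \emph{probe} names an incidence of $\calI$ and any node $u$ in one of its two
fibers. The answer is the partner of $u$ in the other fiber, the \emph{target}.
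One query can be simulated by at most $s$ probes. After fixing the random
coins, it therefore suffices to treat a deterministic algorithm that makes at
most $Q=s\tau$ probes and never probes a matching edge that it already knows.
We may assume $4LQ^2<N$, since otherwise the bound is trivial. Put $p=4LQ/N$.

Take either distribution. Condition on a history of probes and answers that has
positive probability, and let the next probe be at $u$. Call a node \emph{seen}
if it is $u$ or occurs in the history. At most $2Q$ nodes are seen, and the
following hold.
\begin{enumerate}
\item \emph{The answer is seen with probability at most $p$.}
  For $\calD_N^{\lp}$, condition on the labels as well; for $\calD_N^{\opt}$,
  regard each fiber as a single class. The history says only that certain
  matching edges are present. So the answer is uniform among the target nodes
  in the class of $u$ whose partners in this matching are still unknown. A
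  nonempty class has at least $N/L$ nodes, which leaves at least
  $N/L-Q\ge N/(2L)$ candidates. At most $2Q$ of them are seen.
\item \emph{All unseen nodes of the target are equally likely to be the
  answer.} Exchanging two of them preserves the distribution of the lift and
  fixes both the history and $u$.
\end{enumerate}

Consider the \emph{ideal} process that answers every probe with a uniformly
random unseen node of the target. By the two facts above and induction, each
complete history has, under either distribution, at least $(1-p)^Q\ge1-pQ$
times its ideal probability. Let $A$ be the ideal acceptance probability.
Summing over accepting histories, and then over rejecting ones, shows that both
real acceptance probabilities lie between $(1-pQ)A$ and $1-(1-pQ)(1-A)$. This
interval has length $pQ=4Ls^2\tau^2/N$.
\end{proof}

\section{Proof of Corollary~\ref{cor:ratio}}\label{apx:ratio}

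\begin{proof}
By definition, $S_\Lambda(c)\ge\alpha_\Lambda c$ for all $c\le1$. Apply
Theorem~\ref{thr:upper} with $\epsilon'=\epsilon/(1+tw)$. Its output is at
least $\alpha_\Lambda(\lp(\calI)-\epsilon'W)-\epsilon'n
\ge\alpha_\Lambda\opt(\calI)-\epsilon n$.

For the lower bound, choose an instance with $c=\ollp(\calI)>0$ and
$\olopt(\calI)\le(\alpha_\Lambda+\epsilon/2)c$. Then
$S_\Lambda(c)+\epsilon c/2\le(\alpha_\Lambda+\epsilon)c$, so the last sentence
of Theorem~\ref{thr:lower} applies with $\epsilon c/2$ in place of $\epsilon$.
\end{proof}

\end{document}
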